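\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

\title{\large\bf Saddle-Node Bifurcations and the Maximal Period of Modulated Amplitude Waves in the One-Dimensional Complex Ginzburg-Landau Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The maximal period $P_{SN}$ of modulated amplitude waves (MAWs) in the complex Ginzburg-Landau equation (CGLE) has been known from numerical continuation. We treat it analytically, for MAWs with zero average phase gradient. First, we prove that single-peaked MAWs of all large periods exist in a strip above the Benjamin-Feir-Newell curve, and that their infinite-period limit, the homoclinic hole, cannot exist for $c_1c_3\ge 3+2c_1^2$. Second, we prove that infinitely many further families of MAWs end in saddle-node bifurcations, and we obtain their $P_{SN}$ in closed asymptotic form. The curves on which these periods diverge accumulate on the Benjamin-Feir-Newell curve with the universal ratio $\exp(2\pi\sqrt{11/109})\approx7.36$. Hence no strip above that curve is free of saddle-nodes. Finally, we derive the empirical law $P_{SN}\approx\beta/(c_3-c_3^\infty)$ at any nondegenerate fold of homoclinic holes, with an exact expression for $\beta$.
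\end{abstract}

\section{Introduction}

Brusch, Torcini, van Hecke, Zimmermann and B\"ar \cite{prl,maw} traced the breakdown of phase chaos in the one-dimensional CGLE to a saddle-node bifurcation of MAWs. In this paper saddle-nodes of MAWs are proved to exist, and the period at which they occur is calculated.

The CGLE,
\begin{equation}
\partial_tA=A+(1+ic_1)\partial_x^2A-(1-ic_3)|A|^2A, \label{cgle}
\end{equation}
describes extended media close to an oscillatory instability \cite{AK}. We take $c_1,c_3>0$ and put
\begin{equation}
\gamma=1+c_1^2,\qquad b=\frac{c_1c_3-1}{\gamma},\qquad d=\frac{c_1+c_3}{\gamma},
\end{equation}
so that $c_1d=1+b$. The homogeneous oscillation loses stability on the Benjamin-Feir-Newell (BFN) curve $b=0$. Above it simulations show phase chaos, and further out defect chaos \cite{chao}.

The numerical study \cite{maw} followed one family of drifting MAWs with average phase gradient $\nu=0$. Their period $P$ was found to be bounded by $P_{SN}$ above a curve $c_3=c_3^\infty(c_1)$, and unbounded between this curve and the BFN curve. The data were fitted by $P_{SN}\approx\beta/(c_3-c_3^\infty)$. The absence of saddle-nodes below $c_3^\infty$ was the basis of the conjecture that phase chaos persists there in infinite systems.

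The continuation was later extended to $\nu\ne0$ \cite{nonzero}. Rigorous results cover small stationary MAWs \cite{lan}, coherent structures in nearly integrable limits \cite{doelman}, and defect-free evolution on rings of limited size \cite{baalen}. We know of no proof that drifting $\nu=0$ MAWs of large period exist for $b>0$, or that they have a saddle-node.

Our results are the following. {\em (i)} As $P\to\infty$, a MAW with a localized modulation becomes a homoclinic hole \cite{mvh}, or {\em homoclon}, on the homogeneous background. No homoclon exists for $b\ge2$. {\em (ii)} For small $b>0$ there are single-peaked MAWs of every period $P\ge C/\sqrt b$. {\em (iii)} Our central result is an infinite cascade of saddle-nodes. For every $c_1$ there are families $\cM_n$ of $\nu=0$ MAWs and thresholds $b_n\to0$. The period in $\cM_n$ is unbounded for $b_n/2\le b\le b_n$, while for $b_n<b\le8b_n$ it is limited by a saddle-node. As $n\to\infty$,
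\begin{equation}
b_n=(1+o(1))\,K e^{-2\pi n\sqrt{11/109}},\qquad
P_{SN}=(1+o(1))\,4\pi\sqrt{\frac{38}{109}}\;\frac{n\sqrt b}{b-b_n}, \label{main}
\end{equation}
where $K>0$ does not depend on $c_1$. Since $b_n/b_{n+1}\to7.36\ldots<8$, {\em every} point close enough above the BFN curve carries a family with finite $P_{SN}$. {\em (iv)} Wherever two homoclons merge in a nondegenerate fold, the saddle-node of the neighboring MAWs lies at $c_3=c_3^\infty+\beta/P+O(P^{-2})$, with
\begin{equation}
\beta=\frac{2\Delta}{v}\left[1+c_3^2+(1+c_1^2)\frac{dc_3^\infty}{dc_1}\right]. \label{beta}
\end{equation}
Here $v$ and $\Delta$ are the velocity and the phase jump of the critical homoclon.

The paper is organized as follows. Section \ref{s:coh} reduces the problem to three ordinary differential equations, and section \ref{s:lyap} proves (i). Section \ref{s:mich} analyzes the limit $b\to0$. In section \ref{s:bif} we construct MAWs of large period and prove (ii)--(iv). Section \ref{s:disc} discusses the consequences and states what remains unproved. No simulations are used; the decimal numbers in the proofs are bounds on elementary functions.

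\section{Modulated Amplitude Waves}

\subsection{Coherent structures}\label{s:coh}

Consider solutions $A=F(z)e^{i\omega t}$ with $z=x-vt$ and $F=|F|e^{i\phi}$. By reflection we may take $v\ge0$. Such a solution is a MAW if $|F|>0$ and $(|F|,\phi_z)$ is periodic and nonconstant. Its minimal period is $P$, and $\nu$ is the mean of $\phi_z$. A homoclon is a nonconstant solution with $\omega=c_3$ such that $|F|\to1$ and $F_z\to0$ as $z\to\pm\infty$.

We write $\omega=c_3-(c_1+c_3)q^2+qv$, so that the plane wave with wavenumber $q$ and squared amplitude $a^2=1-q^2$ is a solution. For $v>0$, small $q$ parameterizes all $\omega$ near $c_3$. Set
\[
\sigma=v/\gamma,\qquad k=c_1\sigma/2-q,\qquad F=a\Psi e^{ic_1\sigma z/2}.
\]
Since $(1-ic_3)/(1+ic_1)=-b-id$, Eq.~(\ref{cgle}) becomes
\begin{equation}
\Psi_{zz}+\sigma\Psi_z=\left[a^2(b+id)(1-|\Psi|^2)-k^2-i\sigma k\right]\Psi. \label{psi}
\end{equation}
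That $c_1$ can be removed in this way is the known similarity property of the CGLE \cite{hagan,AK}. With $R=|\Psi|^2$ and $N+ij=\bar\Psi\Psi_z$ we have $R_z=2N$ and
\begin{align}
N_z&=|\Psi_z|^2-\sigma N+R\,[a^2b(1-R)-k^2],\label{Neq}\\
j_z&=-\sigma j+R\,[a^2d(1-R)-\sigma k],\label{jeq}
\end{align}
where $R|\Psi_z|^2=N^2+j^2$. The plane wave is the fixed point $O_-=(1,0,-k)$ in $(R,N,j)$. For $q=0$ its eigenvalues solve $\lambda^3+2\sigma\lambda^2+(\gamma\sigma^2+2b)\lambda-2\sigma=0$. If $b,\sigma>0$, one of them is positive and the other two have negative real parts.

{\em Scaling - } Let $b,\sigma,k>0$, and let $\varepsilon$ be the positive root of $\varepsilon^3+2a^2b\varepsilon=4a^2dk$. Define
\[
\mu=\frac{2a^2b}{\varepsilon^2},\quad r=1+\mu,\quad s=\frac\sigma\varepsilon,\quad c=\frac{2k}\sigma,\quad h=\frac{c^2s^2}{r},
\]
and put $\xi=\varepsilon z$, $j=ky$, $R=1-h\eta$. With primes denoting $d/d\xi$, Eqs.~(\ref{Neq}) and (\ref{jeq}) read
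\begin{equation}
\begin{aligned}
y'&=R\eta-s(y+R),\qquad \eta'=\zeta,\\
\zeta'&=-\mu R\eta-\frac r2\left(\frac{y^2}R-R\right)-s\zeta-\frac{h\zeta^2}{2R}.
\end{aligned}\label{ode}
\end{equation}
This system is analytic in $(\mu,s,c)$, also at $s=0$, and $O_-=(-1,0,0)$ in $(y,\eta,\zeta)$. The original parameters are recovered from
\begin{equation}
T:=\frac bd=\frac{c_1b}{1+b}=\frac{\mu cs}{r},\qquad q=\frac{\varepsilon s(c_1-c)}2,\qquad \varepsilon^2=\frac{2b(1-q^2)}\mu . \label{dict}
\end{equation}
For given $\mu,s,c>0$ and $c_1>T$, these relations determine $b$ (hence $c_3$), $\varepsilon$ and $q$ uniquely, with $|q|<1$.

The phase gradient is $\phi_z=\frac\sigma2(c_1+cy/R)$. A periodic orbit of (\ref{ode}) with period $\ell=\varepsilon P$ and $R>0$ is therefore a MAW with $\nu=0$ exactly when
\begin{equation}
c\left(1-\frac D\ell\right)=c_1,\qquad D=\int_0^\ell\left(1+\frac yR\right)d\xi. \label{nu}
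\end{equation}
An orbit homoclinic to $O_-$ is a homoclon when $c=c_1$. Equation (\ref{nu}) is the source of the $1/P$ laws below.

\subsection{Range of existence of homoclons}\label{s:lyap}

\begin{theorem}\label{t:none}
If $b\ge2$, that is $c_1c_3\ge3+2c_1^2$, the CGLE has no homoclon.
\end{theorem}

\begin{proof}
Here $q=0$. If $v=0$, then $(N-bj/d)_z=|\Psi_z|^2$ and $N,j$ vanish at both ends, so $\Psi$ is constant.

Let $v>0$ and $e=\sigma k/d$, so that $k^2=(1+b)e/2$ and $j_z=-\sigma j+dR(1-e-R)$. For $j<0$ let $\bar R(j)$ be the positive root of $d\bar R(1-e-\bar R)=\sigma j$; it satisfies $\bar R>1-e$. Define
\[
E=|\Psi_z|^2+\frac b2(1-R)^2+k^2R,\qquad V=E-\int_0^j\frac{2j'\,dj'}{\bar R(j')}.
\]
Equations (\ref{psi}) and (\ref{jeq}) give $E_z=(-2\sigma N^2+2jj_z)/R$ and $j_z=-d(R-\bar R)(R+\bar R-1+e)$. Hence
\begin{equation}
V_z=-\frac{2\sigma N^2}R+\frac{2dj\,(R-\bar R)^2(R+\bar R-1+e)}{R\bar R}\le0\qquad(j<0).
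\end{equation}
The function $V$ is constant only on fixed points. So a homoclon, which starts and ends at $j=-k$, must reach $j=0$, and at the first such point $V<V(O_-)$.

If $e\ge1$, then $(e^{\sigma z}j)_z\le0$ and $j$ stays negative. If $e<1$, substituting $\bar R\in[1-e,1]$ as the integration variable gives $V(O_-)=k^2(1-e/3)$. At the first zero of $j$ we have $j_z\ge0$, so $R\le1-e$. Since $be\ge k^2$, the function $\frac b2(1-R)^2+k^2R$ decreases on $[0,1-e]$. At that zero, therefore,
\[
V-V(O_-)\ge\frac{be^2}2-\frac{2k^2e}3=\frac{e^2(b-2)}6\ge0,
\]
a contradiction.
\end{proof}

\subsection{The phase equation limit}\label{s:mich}

For $s=0$ the system (\ref{ode}) reduces to Michelson's equation \cite{michelson} for the coherent structures of the Kuramoto-Sivashinsky equation,
\begin{equation}
y'''+\mu y'+\frac r2(y^2-1)=0,\qquad r=1+\mu. \label{mich}
\end{equation}
It is invariant under $y(\xi)\to-y(-\xi)$. Its fixed points $O_\mp$, at $y=\mp1$, have eigenvalues $\pm1$ and $\mp\frac12\pm i\Omega$, where $\Omega=\sqrt{r-1/4}$. For $\mu=\mu_0:=19/11$ it has the solution of Kuramoto and Tsuzuki \cite{KT},
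\begin{equation}
y=\tfrac12(11\chi^3-9\chi),\qquad \chi=\tanh(\xi/2), \label{kt}
\end{equation}
which leads from $O_-$ to $O_+$.

Much is known about (\ref{mich}). Pulses were computed in \cite{toh}, shooting arguments were developed in \cite{troy}, and homoclinic orbits were established with computer assistance in \cite{wilczak}. It was shown in \cite{ibanez} that (\ref{kt}) belongs to a topologically transversal heteroclinic cycle, whose unfolding was also studied there. We need these facts in a sharper form, and so give direct proofs. Throughout this section $0\le\mu\le\mu_0$.

\subsubsection{Behavior behind a peak}

Put $u=y+1$ and
\[
w=u''+u'+ru,\qquad \bar w=-y''+y'+r(1-y).
\]
Equation (\ref{mich}) gives
\begin{equation}
w'=w-\tfrac r2u^2,\qquad \bar w'=-\bar w+\tfrac r2(1-y)^2,\qquad w+\bar w=2(y'+r). \label{w}
\end{equation}
On a nonconstant orbit, $w$ is negative after any point where $w\le0$, and $w>0$ if the orbit is bounded in the future. Likewise $\bar w>0$ if it is bounded in the past. Regarding $u$ as a damped oscillator driven by $w$, we obtain
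\begin{equation}
u(\xi)+\rho\,u(\xi-H)=\int_0^He^{-t/2}\,\frac{\sin\Omega t}{\Omega}\,w(\xi-t)\,dt,\qquad H=\frac\pi\Omega,\quad\rho=e^{-H/2}. \label{half}
\end{equation}
The kernel is nonnegative and has integral $(1+\rho)/r$.

Fix $\theta=0.915$ and follow an orbit from a point where $u\ge1$ and $u'<0$. We say that it {\em rebounds} if later $u>\theta$, $u'>0$ and $w>0$ hold simultaneously. We say that it {\em escapes} if it reaches $w<0$ without having met a point where $u\ge\theta$ and $u'\ge0$. These properties exclude each other, and each persists under small perturbations.

\begin{lemma}\label{l:tail}
Let $u(0)=1$ and $-r\le u'(0)<0$. If the orbit neither rebounds nor escapes, then $u'<0$ until $u$ has passed $\theta$, afterwards $|u|<\theta$, and the orbit tends to $O_-$.
\end{lemma}

\begin{proof}
Since the orbit does not escape, $w(0)>0$. Let $\xi_e\le\infty$ be the first zero of $w$. The solution exists up to $\xi_e$ because $w'\le w$, and we work on $[0,\xi_e]$.

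Suppose that $u'$ has its first zero while $u\ge\theta$. There $u''\ge0$, $u'''>0$ and $w>0$, so the orbit rebounds. Nor can $u$ decrease forever within $[\theta,1)$, since $y''+\mu y$ would grow linearly. If $\xi_e$ came before $u$ passes $\theta$, the orbit would escape. Thus $u$ crosses $\theta$ transversally at some $\xi_\theta<\xi_e$. Afterwards $u\le\theta$, since the orbit does not rebound.

For $\xi\ge H$, Eq.~(\ref{half}) gives $u\ge-\rho$. For $\xi\le H$, $u$ lies above the free oscillation with $u(0)=1$, $u'(0)=-r$, whose minimum is $-m$ with
\[
m=\sqrt r\,\exp\left(-\frac{\pi-\arctan2\Omega}{2\Omega}\right).
\]
Both $\rho$ and $m$ increase with $r$. At $r=30/11$ we have $\rho<0.369$ and $m<0.91$. Hence $-\theta<u\le\theta$ for $\xi\ge\xi_\theta$. There also $w\le r\theta^2/2$, for otherwise $w$ would grow exponentially, contradicting (\ref{half}).

On $(\xi_\theta,\xi_\theta+H]$, comparison with the oscillator released from rest at $u=\theta$ under the constant force $r\theta^2/2$ gives $u<\theta$. For larger $\xi$, Eq.~(\ref{half}) gives $u\le\rho\theta+(1+\rho)\theta^2/2<\theta$, because
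\begin{equation}
\rho+(1+\rho)\theta/2<0.996. \label{gap}
\end{equation}
So a finite $\xi_e$ would mean escape, and $\xi_e=\infty$. Finally let $u_\infty=\limsup|u|\le\theta$. Then $\limsup w\le ru_\infty^2/2$, and (\ref{half}) gives $u_\infty\le\rho u_\infty+(1+\rho)u_\infty^2/2$. By (\ref{gap}), $u_\infty=0$.
\end{proof}

\subsubsection{A single-peaked homoclinic orbit}

Let $\Gamma$ be the branch of the unstable manifold of $O_-$ on which $u>0$ initially. Near parameters where $\Gamma$ is homoclinic, let $M$ be the unstable coordinate at which $\Gamma$ returns to a fixed section close to $O_-$. This {\em splitting function} is analytic in the parameters and vanishes when the loop is closed. We orient it so that for $M>0$ the orbit leaves again along $\Gamma$.

\begin{lemma}\label{l:pulse}
There is $\mu_*\in(0,\mu_0)$ at which $\Gamma$ is homoclinic and $M$ has an isolated zero with a change of sign. On this orbit $u$ has one nondegenerate maximum above $2$, and $u<\theta$ at all other critical points.
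\end{lemma}

\begin{proof}
{\em Ascent - } The function $g=u-u'$ satisfies $g''+g'+rg=ru^2/2$, so
\[
g(\xi)=\frac r2\int_0^\infty e^{-t/2}\,\frac{\sin\Omega t}\Omega\,u^2(\xi-t)\,dt .
\]
This is positive as long as $u$ has been increasing. While moreover $u\le2$, we get $(u''+\mu u)'=\frac r2u(2-u)\ge\frac r2(2-u)u'$. Integrating gives $u''\ge u-ru^2/4$, and then $u'^2\ge u^2(1-ru/6)$. As $r<3$, $\Gamma$ passes $u=2$ with $u'>0$. From there on $y''+\mu y$ decreases at a growing rate, so $u'$ has a first zero. At that zero $y'''<0$, which forces $y''<0$. This maximum depends continuously on $\mu$.

{\em Descent - } We classify $\Gamma$ starting just after the maximum. The function $W=\frac12y''^2+\frac\mu2y'^2+\frac r2(y^2-1)y'$, familiar from \cite{michelson,troy}, obeys $W'=ryy'^2$. It is positive at the maximum and increases while $y>0$. So $\Gamma$ cannot decrease to a limit $y\ge0$, which would be a fixed point with $W=0$. If $y'$ vanishes again while $y\ge0$, then $y''>0$ there and $\Gamma$ rebounds. Therefore, if $\Gamma$ neither rebounds nor escapes, it reaches $y=0$ with $y'<0$ and $w>0$. By (\ref{w}), $y'>-r$ there. Lemma~\ref{l:tail} then shows that $\Gamma$ is homoclinic and has the stated shape.

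{\em Shooting - } For $\mu=\mu_0$, $\Gamma$ is the solution (\ref{kt}), which rebounds. For $\mu=0$ the quantity $y'y''+\frac12(y^3/3-y)$ has derivative $y''^2$. So $\Gamma$ is not homoclinic, its critical values exceed $y=2$, and they increase along the orbit. Thus $y'<0$ after the first maximum, and $\Gamma$ escapes.

The values of $\mu$ that neither rebound nor escape form a nonempty compact set. Near one of them, $M>0$ implies a rebound. If $M<0$ the orbit leaves along the opposite branch, where $w<0$, and so escapes. Locally the set is therefore the zero set of $M$. By analyticity its non-isolated points form an open and closed subset of $[0,\mu_0]$, which must be empty. Hence the set is finite, and one of its points separates escape from rebound.
\end{proof}

\subsubsection{A heteroclinic cycle}

Now let $\mu=\mu_0$, so that $r=30/11$ and $\Omega=\sqrt{109/44}$. Write $\cL f=f'''+\mu f'+ryf$ for the linearization about a solution $y$.

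\begin{lemma}\label{l:shock}
The unstable manifold of $O_+$ and the stable manifold of $O_-$ intersect transversally along an orbit, which we call the shock.
\end{lemma}

\begin{proof}
Consider the odd solutions with $y(0)=y''(0)=0$ and $y'(0)=-p$. For $p=9/4$ this is (\ref{kt}), which rebounds. For $p=r$ we have $w(0)=0$, and the orbit escapes. Some intermediate $p$ does neither. By Lemma~\ref{l:tail} and symmetry, this orbit leads from $O_+$ to $O_-$, and $y<0$, $|u|\le1$ for $\xi>0$.

A tangent vector to the stable manifold within the plane $y=0$ is given by a nonzero decaying solution of $\cL f=0$ with $f(0)=0$. From $(ff''-\frac12f'^2+\frac\mu2f^2)'=-ryf^2$ we get
\begin{equation}
r\int_0^\infty|y|f^2\,d\xi=\tfrac12f'(0)^2. \label{cone}
\end{equation}
So we may take $f'(0)=1$. By symmetry, the traces of the two manifolds in the plane have the directions $(1,\pm f''(0))$. It remains to exclude $f''(0)=0$.

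In that case
\[
f=\frac{\sin\sqrt\mu\,\xi}{\sqrt\mu}+\int_0^\xi\frac{1-\cos\sqrt\mu(\xi-t)}{\mu}\,r|y(t)|f(t)\,dt,
\]
so $f\ge\sin(\sqrt\mu\,\xi)/\sqrt\mu$ on $[0,\pi/\sqrt\mu]$. Moreover $|u|\le1$ implies $w\le r/2$. Comparison with the driven oscillator then gives $|y|\ge\frac94e^{-\xi/2}\sin(\Omega\xi)/\Omega$ on $[0,H]$. This exceeds $0.47$ on $[\frac12,\frac32]$, and the integral of $\sin^2\sqrt\mu\,\xi$ over that interval exceeds $0.8$. The left side of (\ref{cone}) is thus at least $\frac{30}{19}\cdot0.47\cdot0.8>\frac12$, a contradiction.
\end{proof}

The connection (\ref{kt}) joins two one-dimensional manifolds. For the full system (\ref{ode}), let $G(\mu,s)\in\mathbb R^2$ be their separation in a transverse section.

\begin{lemma}\label{l:split}
The derivative of $G$ at $(\mu_0,0)$ is invertible and independent of $c$.
\end{lemma}

\begin{proof}
Since $h=O(s^2)$, eliminating $\eta$ and $\zeta$ from (\ref{ode}) gives
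\[
y'''+\mu y'+\tfrac r2(y^2-1)+s\,[2y''+\mu(y+1)]=O(s^2).
\]
Let $y$ be the solution (\ref{kt}). The bounded solutions $\psi$ of $\cL^*\psi=0$ form a two-dimensional space and decay exponentially. Write $\langle g\rangle=\int\psi g\,d\xi$. Then $\langle\cL f\rangle=0$ for all $f$ that, with their derivatives, grow at most linearly. By Melnikov's formula, the derivative of $G$ is singular only if some $\psi\ne0$ annihilates both $y'+\frac12(y^2-1)$ and $2y''+\mu(y+1)$.

The identities
\[
\cL1=ry,\qquad \cL y=\tfrac r2(y^2+1),\qquad \cL(3y+\xi y')=3r-2\mu y'
\]
give $\langle y\rangle=0$, $\langle y^2\rangle=-\langle1\rangle$ and $\langle y'\rangle=\frac{45}{19}\langle1\rangle$. The two Melnikov integrals are therefore $\frac{26}{19}\langle1\rangle$ and $2\langle y''\rangle+\mu\langle1\rangle$. Suppose that both vanish. Then $\psi$ annihilates $1$, $y$, $y'$ and $y''$.

We claim that $\psi$ annihilates a polynomial in $\chi$ of every degree. Using $\chi'=(1-\chi^2)/2$, one finds that $\cL\chi^n$ has the leading term $[15-n(n+1)(n+2)/8]\chi^{n+3}$. This covers all degrees from $3$ on, except $7$. Degree $0$ is covered by the constant, and the other three by
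\begin{align*}
y''-\tfrac{11}8\cL\chi^2+\tfrac{117}{44}y&=-\tfrac{12}{11}\chi,\\
\cL\chi+\mu y'&=6\chi^2+\text{const},\\
\cL\big(2y'\ln\cosh(\xi/2)\big)&=3y'''\chi+3y''\chi'+y'\chi''+\mu y'\chi=-\tfrac{1221}8\chi^7+\dots
\end{align*}
So $\psi$ annihilates all polynomials in $\chi\in[-1,1]$. By the Weierstrass approximation theorem, $\psi=0$.
\end{proof}

\section{Bifurcations at large period}\label{s:bif}

\subsection{Passage near a plane wave}\label{s:pass}

We use Shilnikov's boundary value problem \cite{shil} in the following form. Let an analytic family of vector fields have a hyperbolic fixed point. Choose coordinates $(X,Z)\in\mathbb R\times\mathbb C$ in which its stable manifold is $Z=0$ and its unstable manifold is $X=0$. The opposite case follows by reversing $\xi$. Let $\alpha>0$ be smaller than the moduli of the real parts of all eigenvalues.

For small $\delta$, all $\tau>0$ and $|X_0|,|Z_1|\le\delta$, there is a unique orbit near the fixed point with $X(0)=X_0$ and $Z(\tau)=Z_1$. It satisfies
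\begin{equation}
|X(\xi)|\le Ce^{-\alpha\xi},\qquad |Z(\xi)|\le Ce^{-\alpha(\tau-\xi)}. \label{shil}
\end{equation}
Its two components differ by $O(e^{-\alpha\tau})$ from the orbits on the two manifolds with the same boundary values.

The orbit is the fixed point of a contraction given by variation of constants. This contraction works equally for complex data and parameters and for $|\mathrm{Im}\,\tau|\le1$. Cauchy's inequalities therefore extend all the remainder estimates below to derivatives. We need two consequences.

{\em Orbits near a loop - } Near a loop homoclinic to $O_-$, match one passage of length $\tau$ with the excursion along the loop. The stable coordinates at the entry are determined by a contraction, and one scalar equation remains. The period is $\tau$ plus a smooth transit length, so we may use it in place of $\tau$. Thus, for large $\ell$, there is an orbit of period $\ell$ following the loop once if and only if
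\begin{equation}
M(\mu,s,c)+\mathcal E(\mu,s,c,\ell)=0,\qquad \mathcal E=O(e^{-\alpha\ell}), \label{loop}
\end{equation}
and this orbit is unique. The integrand in (\ref{nu}) vanishes at $O_-$, so $D=D_\infty(\mu,s,c)+O(\ell e^{-\alpha\ell})$. The function $D_\infty$ is analytic, and it equals the integral over the homoclinic orbit when $M=0$.

{\em Passage near $O_+$ - } For $(\mu,s)$ near $(\mu_0,0)$, the eigenvalues at $O_+$ are close to $-1$ and $\frac12\pm i\Omega$. Let $\Lambda$ be the one close to $\frac12+i\Omega$. By Poincar\'e's theorem we may take the flow on $X=0$ to be linear. Then $Z'=\Lambda Z+XB(X,Z)Z$ with $B$ real-linear, and $|X|\le Ce^{-0.9\xi}$.

The function $e^{-\Lambda\xi}Z$ thus solves a linear equation with integrable coefficient. Replace the orbit in this coefficient by the orbit on $Z=0$, continued to $\xi=\infty$. By (\ref{shil}) this changes the propagator by $O(e^{-0.45\tau})$. Consequently
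\begin{equation}
Z(0)=Ue^{-\Lambda\tau}Z_1+O(e^{-3\tau/4}),\qquad X(\tau)=O(e^{-3\tau/4}), \label{focus}
\end{equation}
where $U$ is an invertible real-linear map that depends only on $X_0$ and the parameters.

\subsection{MAWs of arbitrarily large period}

\begin{theorem}\label{t:long}
For every $c_1>0$ there are $b_*,C>0$ such that for $0<b<b_*$ the CGLE has a homoclon, and a $\nu=0$ MAW of every period $P\ge C/\sqrt b$. These solutions have $v>0$. Their phase gradient has one main peak per period, and all its other local maxima are less than half as high.
\end{theorem}

\begin{proof}
Take a short interval around $\mu_*$ at whose ends $M(\mu,0,c)$ has opposite signs. For $\mu$ in this interval and $c$ near $c_1$, Eq.~(\ref{dict}) gives $s=rT/(\mu c)=O(b)$ and $\ell=\varepsilon P$, with $\varepsilon$ of order $\sqrt b$. If $P\sqrt b$ is large, Eq.~(\ref{nu}) determines $c=c_1+O(1/\ell)$ by contraction, continuously in $\mu$. For small $b$ and large $\ell$, the left side of (\ref{loop}) still has opposite signs at the ends, so it has a zero. The case $\ell=\infty$, $c=c_1$ gives the homoclon. Finally $2\phi_z/(\sigma c)=y/R+c_1/c$ is close in $C^2$ to the profile $u$ of Lemma~\ref{l:pulse}.
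\end{proof}

\subsection{A cascade of saddle-node bifurcations}

We now consider orbits that follow the cycle formed by (\ref{kt}) and the shock. Physically they consist of a peak, a plateau of different wavenumber, a shock and a laminar stretch. That homoclinic orbits form a spiral in parameter space near such a cycle is due to Bykov and to Glendinning and Sparrow \cite{bykov}. Here the BFN curve cuts this spiral at $s=0$, and the condition (\ref{nu}) turns each of its arcs into a family of MAWs. From now on $\Omega=\sqrt{109/44}$.

\begin{theorem}\label{t:casc}
Fix $c_1>0$. For all large $n$ there are numbers $b_n>0$ and $\tau_n=2\pi n/\Omega+O(1)$, and a family $\cM_n$ of $\nu=0$ MAWs with $v>0$, with the following properties. Let $b_n/2\le b\le8b_n$, put $\Pi_n=\tau_n\sqrt{38/(11b)}$, and consider periods $P\ge\frac{10}9\Pi_n$.
\begin{enumerate}
\item[(a)] If $b\le b_n$, then $\cM_n$ contains exactly two MAWs of each period. As $P\to\infty$ they tend to two homoclons, which merge at $b=b_n$.
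\item[(b)] If $b>b_n$, there is a finite $P_{SN}>\frac{10}9\Pi_n$ such that $\cM_n$ contains two MAWs for $P<P_{SN}$ and none for $P>P_{SN}$. At $P_{SN}$ they merge in a nondegenerate saddle-node.
\item[(c)] The formulas (\ref{main}) hold, uniformly for $b_n<b\le8b_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em Orbits near the cycle - } Let $c$ range over a compact set. We look for an orbit that spends a length $\tau$ near $O_+$ and a length $\tau'\in[1.2\tau,\infty]$ near $O_-$. It is periodic if $\tau'<\infty$ and homoclinic if $\tau'=\infty$.

In each passage we fix the boundary value of $X$ and the modulus of the boundary value of $Z$. This leaves two free angles $\vartheta_\pm$. Matching along the shock gives two equations, and matching along (\ref{kt}) gives two more. The unknowns are $\vartheta_+,\vartheta_-,\mu,s$.

For $\tau=\tau'=\infty$ the cycle solves these equations. Their Jacobian is block triangular, and the two blocks are invertible by Lemmas \ref{l:shock} and \ref{l:split}. By (\ref{shil}), finite lengths perturb the equations by $O(e^{-0.45\tau})$. So for large $\tau$ there is a unique solution near the cycle, at a distance $O(e^{-0.45\tau})$ from it.

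We insert this bound and (\ref{focus}) into the matching condition along (\ref{kt}). The passage near $O_-$ contributes $O(e^{-0.45\tau'})=O(e^{-0.54\tau})$. Hence
\[
DG(\mu_0,0)\binom{\mu-\mu_0}{s}=U_0\,e^{-(1/2+i\Omega)\tau}Z_*+O(e^{-0.54\tau}),
\]
where $U_0$ is invertible, $Z_*\ne0$, and neither depends on $c$. It follows that $\mu-\mu_0=O(e^{-\tau/2})$ and
\begin{equation}
s=Se^{-\tau/2}\cos(\Omega\tau-\varphi)+O(e^{-0.54\tau}), \label{spiral}
\end{equation}
with constants $S>0$ and $\varphi$ independent of $c$. Since $1+y/R=2+O(s)$ at $O_+$, we also have
\begin{equation}
D=2\tau+O(1),\qquad \ell=\tau+\tau'+O(1). \label{Dl}
\end{equation}
These estimates may be differentiated, as noted in section~\ref{s:pass}. All $\tau'$-derivatives of $\mu$, $s$, $D$ and $\ell-\tau'$ are $O(e^{-0.44\tau'})$.

{\em The family $\cM_n$ - } Let $\tau_n=\tau_0+2\pi n/\Omega$ be the maxima of the leading term in (\ref{spiral}), and let $S_n=S_0e^{-\pi n/\Omega}$ be its values there. With $\tau=\tau_n+t$ this term equals $S_ng(t)$, where
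\[
g(t)=e^{-t/2}\left(\cos\Omega t+\frac{\sin\Omega t}{2\Omega}\right).
\]
Let $I$ be the interval around $0$ on which $g\ge1/40$. Its only critical point in $I$ is the nondegenerate maximum $g(0)=1$. We define $\cM_n$ to be the set of the above periodic orbits with $t\in I$ that satisfy (\ref{nu}). For large $n$ they have $s>0$ and $R>0$.

We use $\hat\kappa=2\tau_n/\ell$ in place of $\tau'$. The range $0\le\hat\kappa\le0.905$ is admissible, since there $\tau'\ge1.2\tau$ for large $n$. Derivatives with respect to $\hat\kappa$ cost only powers of $\tau'$, and $0.44\cdot1.2>\frac12$. Thus $\mu$, $s$ and $D$ are smooth up to $\hat\kappa=0$, and
\[
\mu\to\mu_0,\qquad s/S_n\to g(t),\qquad D/(2\tau_n)\to1
\]
in $C^2$ with respect to $(t,\hat\kappa,c)$ as $n\to\infty$.

Put $\kappa=\Pi_n/P\in[0,0.9]$. By (\ref{dict}) and (\ref{nu}), a $\nu=0$ MAW of period $P$ must satisfy
\[
\hat\kappa=\kappa\sqrt{\frac{\mu}{\mu_0(1-q^2)}},\qquad c\left(1-\hat\kappa\,\frac D{2\tau_n}\right)=c_1,
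\]
where $q^2=O(s^3)$. These equations determine $\hat\kappa=\kappa+o(1)$ and $c=c_1/(1-\kappa)+o(1)$ as functions of $(t,\kappa)$. The only remaining condition is $T=\mu cs/r$, which takes the form
\begin{equation}
T=\mathcal T_n(t,\kappa)=\frac{19}{30}\,c_1S_n\left[\frac{g(t)}{1-\kappa}+o(1)\right], \label{normal}
\end{equation}
with a remainder that is small in $C^2$. The value $\kappa=0$ gives the homoclons.

{\em The saddle-node - } For each $\kappa$, the function $\mathcal T_n(\cdot,\kappa)$ has exactly one critical point in $I$. It is a nondegenerate maximum, whose value we call $m_n(\kappa)$. Put $T_n=m_n(0)$ and $b_n=T_n/(c_1-T_n)$. Then $b_n=(1+o(1))\frac{19}{30}S_n$, which is the first formula in (\ref{main}). Moreover
\begin{equation}
m_n'(\kappa)=(1+o(1))\,\frac{T_n}{(1-\kappa)^2}. \label{mn}
\end{equation}

For $b\ge b_n/2$ we have $T\ge T_n/2$, which exceeds $\mathcal T_n$ at the ends of $I$. So (\ref{normal}) has two, one or no solutions according as $T<m_n(\kappa)$, $T=m_n(\kappa)$ or $T>m_n(\kappa)$. This proves (a).

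For $b_n<b\le8b_n$, integrating (\ref{mn}) shows that $m_n(\kappa)=T$ has a single root,
\[
\kappa_{SN}=(1+o(1))\left(1-\frac{T_n}T\right)=(1+o(1))\,\frac{b-b_n}b .
\]
For large $n$ it lies below $0.9$. At this root $\partial_t^2\mathcal T_n<0$ and $\partial_\kappa\mathcal T_n>0$, so the fold is nondegenerate. Then $P_{SN}=\Pi_n/\kappa_{SN}$ gives (b) and the second formula in (\ref{main}).
\end{proof}

\subsection{The divergence of $P_{SN}$}

The $1/P$ law does not require $b$ to be small. Consider a homoclon with $|A|>0$, velocity $v>0$ and phase jump $\Delta=\int\phi_z\,dz$, at coefficients $(c_1,c_3^\infty)$ with $b>0$. We call it a {\em nondegenerate fold} if its splitting function at $q=0$ satisfies
\[
M=\partial_vM=0,\qquad \partial_{c_3}M\;\partial_v^2M>0 .
\]
Two homoclons then exist just below $c_3^\infty$, and the fold continues along an analytic curve $c_3^\infty(c_1)$.

\begin{theorem}\label{t:law}
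Near a nondegenerate fold, the $\nu=0$ MAWs of large period $P$ that follow the homoclon once exist precisely for
\[
c_3\le c_3^{SN}(P)=c_3^\infty+\beta/P+O(P^{-2}),
\]
where $\beta$ is given by (\ref{beta}). At $c_3^{SN}(P)$ they have a nondegenerate saddle-node. If $\beta>0$, their maximal period for $c_3$ slightly above $c_3^\infty$ is $P_{SN}=\beta/(c_3-c_3^\infty)+O(1)$.
\end{theorem}

\begin{proof}
By (\ref{dict}) we may use $(s,T,c)$ as parameters in (\ref{ode}). At $q=0$ we have $c=c_1$ and $s=(\varepsilon^2+2b)/(2dc_1)$, which increases with $v$. Also $T=(c_1c_3-1)/(c_1+c_3)$ increases with $c_3$. The hypothesis therefore reads $M=M_s=0$, $M_TM_{ss}>0$. The fold lies on a curve $T=\mathcal F(c)$ with $\mathcal F'=-M_c/M_T$.

On the homoclon, $\Delta=\sigma c_1D_\infty/(2\varepsilon)$. Equation (\ref{nu}) determines $c$ as a function of $(s,T,1/P)$, smooth up to $1/P=0$. At the fold it gives
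\[
c=c_1+\frac{2\Delta}{\sigma P}+O(P^{-2}).
\]
After this substitution, (\ref{loop}) is a smooth perturbation of $M(s,T,c_1)=0$ with parameter $1/P$. The nondegenerate fold persists. Since $M_s=0$ there, it moves to
\[
T=\mathcal F(c_1)+\mathcal F'(c_1)\,\frac{2\Delta}{\sigma P}+O(P^{-2}),
\]
and solutions exist on the side of smaller $T$. Finally $\sigma=v/\gamma$, and
\[
\frac{\partial T}{\partial c_3}=\frac{\gamma}{(c_1+c_3)^2},\qquad
\mathcal F'(c_1)=\frac{1+c_3^2+\gamma\,dc_3^\infty/dc_1}{(c_1+c_3)^2}.
\]
This yields (\ref{beta}). Inverting $c_3^{SN}(P)$ gives the last statement.
\end{proof}

The mechanism is simple. To keep $\nu=0$, the laminar part of a MAW must cancel the phase jump, so it carries the wavenumber $q\approx-\Delta/P$. By similarity this is equivalent to a shift of $c_1$ at fixed $T$. All other effects of a finite period are exponentially small.

\section{Discussion and Final Remarks}\label{s:disc}

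{\em Further Refinements - } Theorems \ref{t:none}--\ref{t:casc} are unconditional, but several points of the numerical picture remain unproved. We have not shown that the MAWs of Theorem~\ref{t:long} connect to the Hopf bifurcation studied in \cite{maw}, or that this single-peaked branch has a fold. Theorem~\ref{t:law} applies to that branch provided its numerically observed fold is nondegenerate. Equation (\ref{beta}) can then be compared with the value $\beta\approx4.38$ fitted in \cite{maw} for $c_1=3$; we have not made this comparison. The bound $b\ge2$ is far above the value $b\approx0.11$ of that fold, although it applies to homoclons with any number of peaks. The constant $K$ and the widths of the strips have not been evaluated.

{\em Final Remarks - } We have shown that drifting $\nu=0$ MAWs do have saddle-node bifurcations, and why their maximal period diverges with exponent one. The results also qualify the phase diagram of \cite{maw}. Single-peaked MAWs of all large periods do exist near the BFN curve. But the curve on which $P_{SN}$ diverges is not unique. Infinitely many such curves accumulate on the BFN curve, and they are asymptotically level curves of $b$. A region free of saddle-nodes can therefore only refer to a selected family of MAWs.

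{\em Outlook - } Our results concern coherent structures, and they neither prove nor disprove the persistence of phase chaos. The MAWs in $\cM_n$ have $1-|A|^2=O(b^2)$. In view of the defect-free solutions of \cite{baalen}, we do not expect their saddle-nodes to nucleate defects. It would be interesting to identify the property that distinguishes a saddle-node leading to defects from one that does not.

\end{document}
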